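\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{flushleft}
{\Large\textbf{Oscillations without Hopf bifurcations in zero-one reaction networks}}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
The capacity of a mass-action network for oscillation is usually tested by searching all rate constants for a Hopf bifurcation. We show that this test can miss stable oscillations, even among closed networks of elementary reactions. We prove three results. 1. There is an explicit zero-one, bimolecular, mass-conserving network that admits a stable periodic orbit, although for all rate constants and all positive totals it has exactly one steady state, which is positive and exponentially stable. 2. The return maps of such networks approximate every smooth self-map of a positive orthant, and a single such network admits a horseshoe as well as arbitrarily many stable periodic orbits. 3. If large stoichiometric coefficients are allowed, an unstable limit cycle without Hopf bifurcation already occurs with two species and three reactions. The steady states are controlled through the flux form of the Jacobian matrix and the Brouwer degree. The oscillations are constructed by averaging and singular perturbation.

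\section*{Author summary}
Biochemical oscillators are usually found by locating parameters at which a steady state loses stability. When no such parameters exist, it is tempting to conclude that the system cannot oscillate. We show that this conclusion is false. Our networks consist of proteins with two or three forms that modify one another. At a steady state, the balance of fluxes makes every feedback loop weak. During an oscillation the fluxes balance only on average, so the same loops can be strong for short periods. This is enough to sustain a clock, and the clock can drive chaotic dynamics.

\section{Introduction}
Much of what is known about oscillations in reaction networks comes from linearization at steady states. The reach of this approach depends on the following question.

\begin{question}\label{q}
Must a mass-action network that admits a stable periodic orbit also admit a Hopf bifurcation? In particular, if the steady state is unique and stable for all rate constants and all totals, are oscillations excluded?
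\end{question}

Deciding whether a network can oscillate is a basic problem in the study of cell signalling, and Conradi and Shiu \cite[Section 5]{CS18} point out the shortage of tools for it. The usual substitute is to decide whether the network admits a Hopf bifurcation. This is an algebraic problem, which can be written in the convex parameters of Clarke \cite{Clarke,Errami}. Banaji and Boros \cite{BB} solved it for all bimolecular networks with three species and four reactions. Tang and Wang \cite{TW} excluded Hopf bifurcations in zero-one networks of dimension less than four. Recently, Vassena \cite{Vassena} excluded them in the dual futile cycle, settling the problem studied in \cite{CFM}. A positive answer to Question \ref{q} would turn every such result into a theorem about oscillations. The answer is positive for some well-known classes, such as weakly reversible networks of deficiency zero \cite{Feinberg} and processive phosphorylation systems \cite{CS15}, where a Lyapunov function or monotonicity is available.

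The closest earlier examples do not decide the question. The Lotka and Ivanova networks have periodic orbits, but these surround steady states with purely imaginary eigenvalues \cite{BBH3}. Boros and Hofbauer \cite{BH} and Banaji and Boros \cite{BB} found bimolecular networks in which a stable steady state coexists with a stable limit cycle. Those networks do admit Hopf bifurcations, and this is how the cycles are found. Plesa \cite{Plesa} gave a chemical system in which a unique stable steady state coexists with numerically observed chaos, at particular rate constants. Such hidden attractors \cite{Kuz}, like the counterexamples to the Markus--Yamabe conjecture \cite{Cima}, concern vector fields whose coefficients we may choose. In Question \ref{q}, stability must hold for \emph{every} choice of rate constants. As far as we know, no network with this property has been shown to oscillate.

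In this paper, we answer both parts of Question \ref{q} in the negative. Our main results are as follows.
\begin{itemize}
\item[{\bf (1)}] An explicit zero-one, bimolecular, conservative network has a unique and stable steady state for all parameters, and it admits a stable periodic orbit (Theorem \ref{thm:clock}).
\item[{\bf (2)}] Networks with these properties approximate arbitrary smooth maps by their return maps (Theorem \ref{thm:maps}). One of them admits a horseshoe and arbitrarily many stable periodic orbits (Corollary \ref{cor}).
\item[{\bf (3)}] Among all networks, the smallest ones whose positive steady state is always unique and stable, and which admit a limit cycle, have two species and three reactions (Theorem \ref{thm:small}).
\end{itemize}

Our treatment of steady states follows the method of Jiao, Tang and Zeng \cite{JTZ}, who used it to exclude multistability in small zero-one networks. One writes the Jacobian matrix in terms of the steady-state fluxes. For a zero-one network, flux balance then lets the diagonal entries control the others (see also \cite{TW}). This fixes the sign of the determinant at all steady states, and degree theory gives uniqueness. In \cite{JTZ}, the control suffices in dimensions one and two. Our first step is to extend it to suitable networks of any dimension. We construct a module, called a stage, in which flux balance reduces every perturbation by a factor of at least two (Lemma \ref{lm:stage}). Enough stages in each feedback loop make every steady state stable (Lemma \ref{lm:stable}).

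Second, we use the fact that along a periodic orbit only the mean fluxes are balanced. A stage therefore passes a signal without loss if the mean of the signal is small. We construct a planar oscillator whose feedback has arbitrarily small mean (Lemma \ref{lm:planar}), and we show that it keeps running when this feedback is sent through three stages (Lemma \ref{lm:average}). Third, we use the oscillator as a clock that opens other feedback loops for a short time in each period. No step relies on computer calculation.

Section \ref{sec:back} fixes the terminology. Section \ref{sec:results} describes the networks, states the results and gives the short proof of Theorem \ref{thm:small}. The other proofs are in Section \ref{sec:methods}. Section \ref{sec:app} records the facts on singular perturbations that we need.

\section{Background}\label{sec:back}
\subsection{Chemical reaction networks}
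Consider a network with $s$ species and $m$ reactions. Let $\mathcal Y$ be its reactant matrix and $\mathcal N$ its stoichiometric matrix. Given rate constants $\kappa\in\R^m_{>0}$, mass-action kinetics gives
\begin{equation}\label{eq:sys}
\dot x=f(\kappa,x)=\mathcal N v,\qquad v_j=\kappa_j\prod_{i=1}^s x_i^{\mathcal Y_{ij}} .
\end{equation}
We call $v_j$ the \emph{flux} of reaction $j$. The \emph{dimension} of the network is that of $\mathcal S=\operatorname{im}\mathcal N$. The \emph{compatibility classes} $(x+\mathcal S)\cap\R^s_{\ge0}$ are forward invariant. We only consider classes that contain a positive point.

The network is \emph{zero-one} if all stoichiometric coefficients are $0$ or $1$. It is \emph{bimolecular} if each side of each reaction has at most two molecules, and \emph{conservative} if its classes are compact. A \emph{siphon} is a nonempty set of species such that every reaction with a product in the set has a reactant in the set.

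\subsection{Steady states and periodic orbits}
A steady state is \emph{stable} if all eigenvalues of the restriction ${\rm Jac}_f|_{\mathcal S}$ have negative real parts. Periodic orbits are nonconstant and positive. A periodic orbit is \emph{stable} if its nontrivial Floquet multipliers, taken within its class, lie inside the unit circle. Such an orbit persists under small changes of the rate constants and of the class.

\begin{definition}
A network is \emph{unconditionally stable} if, for every $\kappa\in\R^m_{>0}$, every class contains exactly one steady state, and this steady state is positive and stable.
\end{definition}

Such a network has no Hopf bifurcation and no other bifurcation of steady states. We use the following consequence of degree theory.

\begin{lemma}[{\cite[Theorem 1]{CFMW}, \cite[Proposition 5.3]{WF}}]\label{lm:degree}
Fix rate constants and a class of a conservative network. Suppose that every steady state in the class is positive and satisfies $(-1)^{\dim\mathcal S}\det({\rm Jac}_f|_{\mathcal S})>0$. Then the class contains exactly one steady state.
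\end{lemma}

\section{Results}\label{sec:results}
\begin{definition}
A \emph{conversion network} is a network whose species are partitioned into sets, called \emph{proteins}, such that each reaction has the form $A\to A'$ or $A+B\to A'+B'$. Here $A\ne A'$ belong to one protein, $B,B'$ belong to another, and $B=B'$ is allowed.
\end{definition}

Conversion networks are zero-one and bimolecular. They are conservative, because the total of each protein is constant. We build ours from three kinds of modules.

A \emph{switch} $Y=[A_1,A_2,\dots\mid B_1,B_2,\dots]$ is a protein $\{Y,\bar Y\}$ with the reactions
\[
A_i+\bar Y\to A_i+Y,\qquad B_i+Y\to B_i+\bar Y .
\]
Both lists of catalysts are nonempty. The entry $1$ in a list stands for the reaction without a catalyst.

A \emph{stage} with input $W$ and output $X$ consists of two proteins $\{D,Z,S\}$ and $\{X,\bar X\}$ with the reactions
\begin{equation}\label{eq:stage}
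\begin{aligned}
D+\bar X&\xrightarrow{\kappa_1}Z+X,&\quad S+\bar X&\xrightarrow{\kappa_2}D+X,&\quad D+X&\xrightarrow{\kappa_3}D+\bar X,\\
W+Z&\xrightarrow{\kappa_4}W+S,& Z&\xrightarrow{\kappa_5}D,& S&\xrightarrow{\kappa_6}D.
\end{aligned}
\end{equation}
A \emph{wire} of length $k$ is a chain of $k$ stages in which the output of each stage is the input of the next.

A \emph{comparator} with inputs $C_1,C_2,\dots$ consists of the switches $H_1=[C_1,C_2,\dots\mid1]$ and $H_2=[1\mid1]$ and the reaction $H_1+H_2\to\bar H_1+\bar H_2$.

Each module acts on the others only by catalysis. In a network made of these modules, $\mathcal S$ consists of all vectors with sum zero on each protein. So a class is specified by one positive total for each protein. We call the barred species and the species $D$ \emph{reservoirs}, and the other species \emph{active}. The active concentrations are coordinates on each class.

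\begin{theorem}\label{thm:clock}
Let $G_0$ be the conversion network formed by the switches
\[
Y_1=[1\mid X],\quad Y_2=[X\mid Y_1],\quad Y_3=[Y_2\mid Y_1],\quad R=[Y_3\mid1],\quad W=[Y_2\mid R]
\]
and a wire of length three with input $W$ and output $X$. Then the following hold.
\begin{enumerate}[(I)]
\item $G_0$ is unconditionally stable.
\item For a nonempty open set of rate constants and totals, $G_0$ has a stable periodic orbit.
\end{enumerate}
\end{theorem}

\begin{remark}
The network $G_0$ has $25$ species, $28$ reactions and dimension $14$. We do not claim that it is minimal. The parameters in (II) come from a sequence of limits, and we give no numerical values. The theorem does not decide whether the dual futile cycle oscillates. It shows that the absence of Hopf bifurcations, even together with being zero-one, bimolecular and conservative, is not enough to decide this.
\end{remark}

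For $n,d\ge1$, the network $G_{n,d}$ consists of a driver and a responder. The \emph{driver} is $G_0$ together with a comparator whose inputs are all the active species of $G_0$. The \emph{responder} contains the following switches, where $1\le i\le n$ and $\alpha\in\mathbb Z^n_{\ge0}$ satisfies $|\alpha|\le d$:
\begin{equation}\label{eq:responder}
\begin{gathered}
J_i=[1\mid O_i],\qquad M_\alpha=[M_{\alpha-e_{i(\alpha)}}\mid J_{i(\alpha)}]\ \ (\alpha\ne0),\qquad F_i=[\text{all }M_\alpha\mid\text{all }M_\alpha],\\
E_i=[F_i\mid1,H_2],\qquad P_i=[E_i\mid1],\qquad Q_i=[P_i\mid1],\qquad W_i=[Q_i\mid1,H_2].
\end{gathered}
\end{equation}
Here $M_0=1$, the $e_i$ are the unit vectors, and $i(\alpha)$ is the first index with $\alpha_i>0$. For each $i$, the responder also contains a wire with input $W_i$ and output $O_i$. The length $k$ of these wires is one more than the number of switches in \eqref{eq:responder}.

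The equations of the driver do not involve the responder. When the driver runs along a periodic orbit of period $T$, we call the time-$T$ map of the responder its \emph{period map}. It is a return map of the whole system, restricted to an invariant set. Let $\mathcal R_{n,d}$ be the set of maps $\R^n_{>0}\to\R^n_{>0}$ whose components are quotients of nonzero polynomials with nonnegative coefficients and degree at most $d$. Write $\one=(1,\dots,1)$.

\begin{theorem}\label{thm:maps}
For all $n,d\ge1$, the following hold.
\begin{enumerate}[(I)]
\item The conversion network $G_{n,d}$ is unconditionally stable.
\item Let $\Phi\in\mathcal R_{n,d}$ and $b>0$. There is a sequence of rate constants and totals for which the driver has a stable periodic orbit, and the period maps converge to
\begin{equation}\label{eq:limit}
(p,y)\mapsto\bigl(\Phi(p+b\one),\ \Theta(p)\bigr)
\end{equation}
in $C^1$ on compact subsets of the positive orthant. Here $p$ lists rescaled concentrations of $P_1,\dots,P_n$, $y$ lists those of the other active species of the responder, and $\Theta$ is smooth and positive.
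\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}[(I)]
\item On any compact set, any $C^1$ map $\R^n_{>0}\to\R^n_{>0}$ is a $C^1$ limit of maps $\Phi(\cdot+\one)$ with $\Phi\in\bigcup_d\mathcal R_{n,d}$. Hence it is approximated, in the sense of \eqref{eq:limit}, by period maps of unconditionally stable conversion networks.
\item For every $l$, the network $G_{2,6}$ admits at least $l$ stable periodic orbits in one class.
\item The network $G_{2,6}$ admits a horseshoe, that is, a compact invariant set on which the period map is conjugate to the full shift on two symbols.
\end{enumerate}
\end{corollary}

If we allow large coefficients and boundary steady states, and accept an unstable cycle, then a much smaller example exists. In it, a stoichiometric coefficient plays the role of a bifurcation parameter, which is not possible for zero-one networks.

\begin{theorem}\label{thm:small}
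A network with a periodic orbit has at least two species and three reactions. For every $l\ge1$ and all rate constants, the network
\[
lX+Y\xrightarrow{\kappa_1}0,\qquad (l+1)X+Y\xrightarrow{\kappa_2}(3l+2)X+2Y,\qquad (l+2)X+2Y\xrightarrow{\kappa_3}X+2Y
\]
has exactly one positive steady state, which is stable. For all large $l$, it admits an unstable limit cycle.
\end{theorem}
\begin{proof}
A periodic orbit requires dimension at least two, and its mean flux is a nonzero vector in $\ker\mathcal N$. This proves the first statement.

At a positive steady state of the given network, the three fluxes have a common value $v$. This determines $x=\kappa_1/\kappa_2$ and $y=\kappa_2/(\kappa_3x)$. The Jacobian matrix there is
$v\left(\begin{smallmatrix}-1&-(l+1)\\1&0\end{smallmatrix}\right){\rm diag}(1/x,1/y)$,
which has negative trace and positive determinant.

Take $\kappa=(1,1,l^2/(l+1))$ and divide the vector field by $lx^ly$. With $\eta=1/l$, $s=1/x-1$ and $z=1+\eta-ly$, we obtain
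\[
\dot s=-z-\eta s+s^2,\qquad \dot z=\frac{s}{1+s}.
\]
As a family in a real parameter $\eta$, this system has a Hopf bifurcation at $\eta=0$. The coefficient in \cite[formula (3.4.11)]{GH} equals $1/4$, so the bifurcation is subcritical. Hence there is a small unstable limit cycle for all small $\eta>0$, and $x,y>0$ on it.
\end{proof}

\section{Methods}\label{sec:methods}
\subsection{Jacobian matrices at steady states}
In this subsection, we prove part (I) of Theorems \ref{thm:clock} and \ref{thm:maps}. Let $G$ be $G_0$ or $G_{n,d}$. We first exclude boundary steady states.

\begin{lemma}\label{lm:siphon}
Every siphon of $G$ contains a whole protein. Hence every steady state with positive totals is positive.
\end{lemma}
\begin{proof}
Suppose that a siphon contains no whole protein. In a stage, it cannot contain $D$, by reactions $5$ and $6$. By reactions $1$ and $3$, it then contains both or neither of $X,\bar X$, hence neither. By reaction $1$, it does not contain $Z$. By reaction $4$, it does not contain $S$ unless it contains the input $W$. Similarly, if it contains no catalyst of a switch, then it contains neither form of that switch.

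Apply these observations to $G_0$, to the comparator and to the responder, taking the switches in the order listed and the $M_\alpha$ by increasing $|\alpha|$. We find that the siphon is empty, a contradiction. The last statement holds because the species that vanish at a boundary steady state form a siphon.
\end{proof}

By \cite{ADS}, Lemma \ref{lm:siphon} also shows that no positive solution approaches the boundary.

Now fix any rate constants and a positive steady state $x$ with fluxes $v$. As in \cite{JTZ}, we write
\[
{\rm Jac}_f=\mathcal N\,{\rm diag}(v)\,\mathcal Y^\top{\rm diag}(1/x),\qquad \mathcal Nv=0 .
\]
Suppose that ${\rm Jac}_f\,\chi=\lambda\chi$, where $\Re\lambda\ge0$ and $\chi$ lies in the complexification of $\mathcal S$. Our goal is to show that $\chi=0$. For each species $A$, put $u_A=\chi_A/x_A$. Since $G$ is zero-one,
\begin{equation}\label{eq:eig}
\lambda x_Au_A=\sum_j\mathcal N_{Aj}v_j\sum_{B\text{ reactant of }j}u_B .
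\end{equation}
Moreover, the numbers $x_Au_A$ sum to zero on each protein. When a protein is under consideration and reaction $j$ changes it, we write $\eta_j$ for the value of $u$ at the other reactant of $j$. If there is no other reactant, we put $\eta_j=0$.

\begin{lemma}\label{lm:two}
Let $\{Y,\bar Y\}$ be a protein with two forms. Let $I^+$ and $I^-$ be the sets of reactions that produce and consume $Y$, and let $\bar v=\sum_{I^+}v_j=\sum_{I^-}v_j$. Then
\[
|u_Y|+|u_{\bar Y}|\le\frac1{\bar v}\Bigl|\sum_{I^+}v_j\eta_j-\sum_{I^-}v_j\eta_j\Bigr|\le\max_{I^+}|\eta_j|+\max_{I^-}|\eta_j| .
\]
\end{lemma}
\begin{proof}
Put $\zeta=u_Y-u_{\bar Y}$. From $x_Yu_Y+x_{\bar Y}u_{\bar Y}=0$, we get $|\zeta|=|u_Y|+|u_{\bar Y}|$ and $x_Yu_Y=\tau\zeta$, where $\tau=x_Yx_{\bar Y}/(x_Y+x_{\bar Y})>0$. So \eqref{eq:eig} reads
\[
(\lambda\tau+\bar v)\zeta=\sum_{I^+}v_j\eta_j-\sum_{I^-}v_j\eta_j .
\]
The claim follows since $|\lambda\tau+\bar v|\ge\bar v$.
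\end{proof}

\begin{lemma}\label{lm:stage}
In every stage \eqref{eq:stage}, we have $|u_X|\le\frac12|u_W|$. If $u_W=0$, then $u$ vanishes on both proteins of the stage.
\end{lemma}
\begin{proof}
Flux balance at $Z$, $S$ and $X$ gives $v_1=v_4+v_5$, $v_4=v_2+v_6$ and $v_3=v_1+v_2$. So $\theta=v_4/v_1$ and $\theta'=v_2/v_1$ satisfy $0<\theta'<\theta<1$. Write
\[
w=u_W,\qquad e=u_{\bar X},\qquad \alpha_1=u_D-u_S,\qquad \alpha_2=u_Z-u_D .
\]
By Lemma \ref{lm:two},
\begin{equation}\label{eq:X}
|u_X|+|e|\le\frac{v_2}{v_1+v_2}|\alpha_1|\le\frac{\theta}{1+\theta}|\alpha_1| .
\end{equation}

We bound $\alpha_1$ by the usual energy estimate for first-order networks. Suppose that reaction $j\ne3$ converts $A$ into $A'$ within $\{D,Z,S\}$, and put $\Delta_j=u_{A'}-u_A$. Then
\[
2\Re\bigl(u_A\overline{\Delta_j}\bigr)=|u_{A'}|^2-|u_A|^2-|\Delta_j|^2 .
\]
Multiply \eqref{eq:eig} by $\overline{u_A}$, sum over $A\in\{D,Z,S\}$ and take real parts. The left side is nonnegative, and the terms $v_j(|u_{A'}|^2-|u_A|^2)$ cancel by flux balance. Hence
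\[
\sum_{j\ne3}v_j|\Delta_j|^2\le2\Re\sum_{j\ne3}v_j\eta_j\overline{\Delta_j}.
\]
Here $\Delta_1=-\Delta_5=\alpha_2$, $\Delta_2=\Delta_6=\alpha_1$ and $\Delta_4=-\alpha_1-\alpha_2$. Also $\eta_1=\eta_2=e$, $\eta_4=w$ and $\eta_5=\eta_6=0$. Dividing by $v_1$, we get $\alpha^*\mathcal Q\alpha\le2\Re(\alpha^*\mu)$, where
\[
\mathcal Q=\begin{pmatrix}2\theta&\theta\\ \theta&2\end{pmatrix},\qquad \mu=e\begin{pmatrix}\theta'\\1\end{pmatrix}-\theta w\begin{pmatrix}1\\1\end{pmatrix}.
\]
Equivalently, $(\alpha-\mathcal Q^{-1}\mu)^*\mathcal Q(\alpha-\mathcal Q^{-1}\mu)\le\mu^*\mathcal Q^{-1}\mu$. By the Cauchy--Schwarz inequality,
\[
|\alpha_1|\le|(\mathcal Q^{-1}\mu)_1|+\sqrt{(\mathcal Q^{-1})_{11}}\,\sqrt{\mu^*\mathcal Q^{-1}\mu}.
\]
Let $\Delta=\det\mathcal Q=\theta(4-\theta)$. Then $(\mathcal Q^{-1})_{11}=2/\Delta$ and $\Delta\,(\mathcal Q^{-1}\mu)_1=(2\theta'-\theta)e-\theta(2-\theta)w$. The quadratic form of $\mathcal Q^{-1}$ equals $2/\Delta$ at $(1,1)$, and it equals $(2\theta'^2-2\theta\theta'+2\theta)/\Delta\le2\theta/\Delta$ at $(\theta',1)$. The triangle inequality now gives
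\[
\Delta|\alpha_1|\le\theta|e|+\theta(2-\theta)|w|+2\sqrt\theta\,|e|+2\theta|w|=\Delta|w|+\sqrt\theta\,(2+\sqrt\theta)|e| .
\]
Since $\Delta\ge\theta(2+\sqrt\theta)$, we have $|\alpha_1|\le|w|+|e|/\sqrt\theta$. Both $\theta/(1+\theta)$ and $\sqrt\theta/(1+\theta)$ are at most $1/2$. So \eqref{eq:X} yields
\[
|u_X|+\tfrac12|e|\le\tfrac12|w| .
\]
If $w=0$, then $u_X=e=0$, so $\mu=0$ and $\alpha=0$. Thus $u_D=u_Z=u_S$, and the conservation law forces this common value to be zero.
\end{proof}

\begin{lemma}\label{lm:stable}
The networks $G_0$ and $G_{n,d}$ are unconditionally stable.
\end{lemma}
\begin{proof}
In $G_0$, Lemma \ref{lm:two} bounds $|u|$ at $Y_1,Y_2,Y_3,R,W$ by $1,2,3,3,5$ times $|u_X|$, respectively. Applying Lemma \ref{lm:stage} three times gives $|u_X|\le\frac58|u_X|$. So $u_X=0$, and the two lemmas show that $u$ vanishes on $G_0$.

For the comparator, Lemma \ref{lm:two} now gives $|u_{H_1}|+|u_{\bar H_1}|\le|u_{H_2}|$ and $|u_{H_2}|+|u_{\bar H_2}|\le|u_{H_1}|$. So $u_{\bar H_1}=u_{\bar H_2}=0$, and then $u_{H_1}=u_{H_2}=0$ by conservation.

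For the responder, let $U=\max_i|u_{O_i}|$. Applying Lemma \ref{lm:two} to its $k-1$ switches in order gives $|u_{W_i}|\le2^{k-1}U$. Then Lemma \ref{lm:stage} gives $U\le U/2$. So $u$ vanishes on the responder too.

Thus every positive steady state is stable, and so it satisfies the sign condition in Lemma \ref{lm:degree}. The conclusion follows from Lemmas \ref{lm:degree} and \ref{lm:siphon}.
\end{proof}

\subsection{The limit of large totals}
From now on, we are free to choose the parameters. The next lemma is the familiar device of making reservoirs so large that they are almost constant (cf.\ \cite{BBHadd}). Lower-case letters denote constant positive multiples of the active concentrations.

\begin{lemma}\label{lm:open}
Let the totals of a module tend to infinity. The rate constants and scalings can be chosen so that its equations converge, coefficient by coefficient, to the following equations, with arbitrary prescribed positive constants.
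\begin{enumerate}[(I)]
\item For a switch, $\dot y=\sum_i k_i^+a_i-y\sum_i k_i^-b_i$, where $a_i$ and $b_i$ correspond to the entries of its two lists. For a comparator, both equations have an additional term $-k_0h_1h_2$.
\item For a stage,
\begin{equation}\label{eq:open}
\dot z=\gamma(b-\ell z-zw),\qquad \dot s=\Lambda(zw-s)-s,\qquad \dot x=\nu(b+s-x).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Give each protein the total $N$, and write $[A]$ for the unscaled concentration of $A$. Each reservoir, divided by $N$, tends to $1$. For (I), divide the rate constants of the activating reactions by $N$, and absorb the scalings of the catalysts into the rate constants. For (II), put $z=\gamma[Z]$, $s=\Lambda[S]$ and $x=\nu[X]$. Take
\[
\kappa_1=b/N^2,\quad \kappa_2=\Lambda/N,\quad \kappa_3=\nu/N,\quad \kappa_5=\gamma\ell,\quad \kappa_6=1,
\]
and choose $\kappa_4$ so that $\kappa_4[W]=\gamma w$.
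\end{proof}

In the $j$-th stage of a wire, we take the constant $b$ in \eqref{eq:open} to be $b_j=2^{j-1}\beta$, for some $\beta>0$. When $\Lambda$ and $\nu$ are large, the output of that stage approaches $\xi_j(z,w)$, where
\begin{equation}\label{eq:xi}
\xi_0(z,w)=w,\qquad \xi_j(z,w)=b_j+z_j\,\xi_{j-1}(z,w).
\end{equation}
Note that $\xi_j(\one,w)=(2^j-1)\beta+w$. So, as long as $z$ stays near $\one$, the wire only adds a constant to its input.

\subsection{A planar oscillator with small mean feedback}
We use the following variant of the Gierer--Meinhardt system \cite{GM}, in which the inhibitor is produced at a cubic rate:
\begin{equation}\label{eq:planar}
\varepsilon\dot x=1-x+\frac{ax^2}{r},\qquad \dot r=x^3-r,\qquad 200\le a\le400 .
\end{equation}
Its oscillation consists of a short spike followed by a long decay of $r$.

\begin{lemma}\label{lm:planar}
Let $0<V_0<1$. For all small $\varepsilon>0$, system \eqref{eq:planar} has a stable periodic orbit that depends smoothly on $a\in[200,400]$, along which the mean $V(a)$ of $ax^2/r$ satisfies $0<V(a)<V_0$.
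\end{lemma}
\begin{proof}
Let $\Sigma=\{1\le x\le2,\ r=2000\}$. Since
\[
\frac{d}{dt}(\varepsilon x-a\log r)=1+a-x-\frac{ax^2(x-1)}{r},
\]
the region $\{x\ge1,\ r\ge1,\ \varepsilon x-a\log r\le\varepsilon(1+a)\}$ is forward invariant. It contains $\Sigma$, and in it $\dot r<0$ for large $r$. So every solution starting on $\Sigma$ is bounded. We follow such a solution through five phases. All estimates are uniform in $a$ and in the initial point.

\emph{Phase 1.} Let $t_1$ be the first time at which $x=8$. Before $t_1$ we have $\dot r\le512-r$, so $r\le600\le3a$ from time $3$ on. Then $\varepsilon\dot x\ge1-x+x^2/3\ge1/4$, and hence $t_1\le4$ for small $\varepsilon$. The solution cannot cross $x=2$ upwards while $r>4a$. As $4a>512$, it follows that $r(t_1)<4a$.

\emph{Phase 2.} At $t_1$ we have $r<ax/2$. As long as this inequality holds,
\begin{equation}\label{eq:spike}
\varepsilon\dot x\ge\frac{ax^2}{2r}\ge x,\qquad\text{and so}\qquad \varepsilon\frac{d}{dt}x^2\ge\frac{ax^3}{r}\ge a\frac{d}{dt}\log r .
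\end{equation}
By boundedness, there is a first time $t_2>t_1$ at which $r=ax/2$. At that time $x>8$, and
\[
\varepsilon(x^2-64)\ge a\log\frac x8\ge\frac a2\Bigl(1-\frac{64}{x^2}\Bigr).
\]
Thus $x(t_2)^2\ge a/(2\varepsilon)$. In particular, $r(t_2)\ge\varepsilon^{-1/2}$ and $\dot r(t_2)>0$.

\emph{Phase 3.} There is a first time $t_3>t_2$ at which $\dot r=0$. Otherwise $r$ would increase to a limit, and the solution would converge to a steady state with $r\ge\varepsilon^{-1/2}$. But the only steady state has $x(x-1)=a$ and $r=x^3<21^3$.

\emph{Phase 4.} At $t_3$ we have $x=r^{1/3}$, so $2<x<r/(3a)$ for small $\varepsilon$. In this region, $\varepsilon\dot x\le1-2x/3\le-x/6$ and $\dot r\ge-r$, so $x/r$ decreases. Hence $x$ reaches $2$ at a time $t_4\le t_3+2\varepsilon\log r(t_3)$. On $[t_3,t_4]$ we have $r\ge r(t_3)^{1-2\varepsilon}$. Therefore $r\ge\varepsilon^{-1/4}$ on all of $[t_2,t_4]$.

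\emph{Phase 5.} After $t_4$, we have $1<x<2$ and $-r\le\dot r\le-r/2$ as long as $r\ge2000$. So the solution first returns to $\Sigma$ at an interior point, transversally, at a time
\[
T\ge\log(\varepsilon^{-1/4}/2000).
\]

Next, we estimate $\int_0^Tax^2/r\,dt$. Since $r(T)=r(0)$, we have $\int_0^Tx^3/r\,dt=T$. So, for any $L>8$, the times at which $x\ge L$ contribute at most $400T/L$. The remaining times contribute at most $4\cdot400\cdot64$ in Phase 1, at most $2\varepsilon L$ in Phase 2 by \eqref{eq:spike}, and at most $400L^2\varepsilon^{1/4}T$ in Phases 3 and 4. Phase 5 contributes at most $\int_{t_4}^T1600/r\,dt\le2$. Choose $L$ large and then $\varepsilon$ small. Since $T\to\infty$ as $\varepsilon\to0$, the mean of $ax^2/r$ over $[0,T]$ is then less than $V_0$.

The return map sends $\Sigma$ into its interior, so it has a fixed point. Consider the periodic orbit through any fixed point, and write $\langle\cdot\rangle$ for the mean along it. Averaging $\varepsilon\dot x$ and $\varepsilon\dot x/x$ gives $\langle x\rangle=1+\langle ax^2/r\rangle<2$ and $\langle ax/r\rangle=1-\langle1/x\rangle$. By Jensen's inequality, $\langle1/x\rangle>1/2$. So the mean divergence is
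\[
\frac{2\langle ax/r\rangle-1}{\varepsilon}-1=\frac{1-2\langle1/x\rangle}{\varepsilon}-1<0 .
\]
Thus the return map has derivative in $(0,1)$ at every fixed point. Hence the fixed point is unique and stable. It depends smoothly on $a$ by the implicit function theorem.
\end{proof}

\subsection{The periodic orbit of $G_0$}
We now send the feedback in \eqref{eq:planar} through three stages. Take $\beta=1/7$ in \eqref{eq:xi}, and consider
\begin{equation}\label{eq:five}
\varepsilon\dot x=\xi_3(z,w)-x,\qquad \dot r=x^3-r,\qquad \dot z_j=\gamma\bigl(b_j-\ell z_j-z_j\xi_{j-1}(z,w)\bigr),
\end{equation}
where $j=1,2,3$ and $w=a_0x^2/r$.

\begin{lemma}\label{lm:average}
For some positive $\varepsilon,a_0,\ell,\gamma$, system \eqref{eq:five} has a stable periodic orbit.
\end{lemma}
\begin{proof}
Let $V_0<1/7$ be small, and fix $\varepsilon$ by Lemma \ref{lm:planar}. By the mean value theorem, there is $a_0\in(200,400)$ with $|V'(a_0)|\le V_0/200$. Put $\ell=1/7-V(a_0)>0$.

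First let $\gamma=0$, so that $z$ is a parameter. Write $\xi_3(z,w)=B(z)+z_1z_2z_3w$, and note that $B(\one)=1$. In the variables $x/B$ and $r/B^3$, the first two equations of \eqref{eq:five} become \eqref{eq:planar} with $a=a(z)=a_0z_1z_2z_3/B^2$. So, for $z$ near $\one$, they have a stable periodic orbit, of period $T(z)$. The mean of $w$ along it is
\[
\bar w(z)=\frac{B(z)\,V(a(z))}{z_1z_2z_3}.
\]
At $z=\one$, both $\bar w$ and its gradient are $O(V_0)$, with absolute constants. Since $\xi_{j-1}$ is affine in $w$, the mean of the bracket in the equation for $z_j$ is
\[
m_j(z)=b_j-\ell z_j-z_j\xi_{j-1}(z,\bar w(z)).
\]
Our choice of $\ell$ gives $m(\one)=0$. The matrix $Dm(\one)$ differs by $O(V_0)$ from a fixed lower triangular matrix with diagonal $(-b_1,-b_2,-b_3)$. We take $V_0$ so small that its eigenvalues have negative real parts.

The rest is a standard averaging argument. Near the periodic orbit at $z=\one$, the return map of \eqref{eq:five} to $\{r=2000\}$ has the form
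\[
(x,z)\mapsto\bigl(\Pi(x,z,\gamma),\ z+\gamma\,\Omega(x,z,\gamma)\bigr),
\]
with $\Pi$ and $\Omega$ smooth. As $0<\partial_x\Pi<1$, the equation $\Pi=x$ has a smooth solution $x(z,\gamma)$, and $\Omega(x(z,0),z,0)=T(z)m(z)$. By the implicit function theorem, the return map has a fixed point with $z$ near $\one$ for small $\gamma$. One multiplier is close to $\partial_x\Pi$. The others are $1+\gamma T(\one)\mu+o(\gamma)$, where $\mu$ runs over the eigenvalues of $Dm(\one)$. For small $\gamma>0$, all of them lie inside the unit circle.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:clock}.}
Part (I) is in Lemma \ref{lm:stable}. For (II), fix the constants of Lemma \ref{lm:average}. In Lemma \ref{lm:open}, give the switches the equations
\begin{gather*}
\dot y_1=\Lambda(1-xy_1),\qquad \dot y_2=\Lambda(x-y_1y_2),\qquad \dot y_3=\Lambda(y_2-y_1y_3),\\
\dot r=y_3-r,\qquad \dot w=\Lambda(a_0y_2-rw).
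\end{gather*}
For the stages, use \eqref{eq:open} with $\nu=\Lambda$ in the first two and $\nu=1/\varepsilon$ in the third.

As $\Lambda\to\infty$, all variables other than $x,r,z$ are fast. The fast system is triangular, with negative diagonal entries. Its equilibrium has $y_1=1/x$, $y_2=x^2$, $y_3=x^3$ and $w=a_0x^2/r$, and the reduced system is \eqref{eq:five}. By Lemmas \ref{lm:average} and \ref{lm:fast} (II), there is a stable periodic orbit for large $\Lambda$. Fix such a $\Lambda$. By Lemma \ref{lm:open}, the orbit persists in $G_0$ for large totals. It then persists for all nearby rate constants and totals. \qed

\subsection{The period maps of $G_{n,d}$}
The responder combines devices that are well known in chemical computation: division at a fast equilibrium \cite{Buisman}, thresholds by titration \cite{BL}, and control by a chemical clock \cite{Vasic}. The point here is that the wires carry a signal for only a short time in each period, so their variables $z$ have no time to react. We first produce the short pulse. Fix a stable periodic orbit $\Gamma$ of $G_0$, of least period $T$.

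\begin{lemma}\label{lm:gate}
Let $\delta>0$ be small. We can choose the origin of time on $\Gamma$, a sequence of comparator equations as in Lemma \ref{lm:open} (I), and a sequence of constants $K>0$, with the following property. The comparator has a positive, exponentially stable, $T$-periodic solution, and $g=1/(1+Kh_2)$ converges pointwise on $(0,T]$ to the indicator function of $[T-\delta,T]$.
\end{lemma}
\begin{proof}
The support function of a compact set is convex, hence differentiable almost everywhere. So almost every linear form attains its maximum on $\Gamma$ at a single point. Choose such a form in the active concentrations, with positive coefficients, and let $\sigma(t)$ be its value along $\Gamma$. Since $\sigma$ is analytic, it is strictly monotone on each side of its maximum $\sigma^*$, close to that maximum. For small $\delta$, we can therefore choose $\theta\in(0,\sigma^*)$ and the origin of time so that $\{\sigma\ge\theta\}=[T-\delta,T]$ modulo $T$. Take
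\[
\dot h_1=\nu(\sigma-h_1)-\nu^2h_1h_2,\qquad \dot h_2=\nu(\theta-h_2)-\nu^2h_1h_2 .
\]
The square $[0,\sigma^*]^2$ is forward invariant. By Brouwer's theorem there is a $T$-periodic solution, and it is positive. In the coordinates $(h_1-h_2,h_2)$, the variational equation is triangular with diagonal entries $-\nu$ and $-\nu-\nu^2(h_1+h_2)$. So the solution is exponentially stable.

The difference $h=h_1-h_2$ satisfies $\dot h=\nu(\sigma-\theta-h)$, so it tends uniformly to $\sigma-\theta$ as $\nu\to\infty$. Both $h_1$ and $h_2$ strictly decrease whenever both exceed $\sqrt{\sigma^*/\nu}$. By periodicity, $\min(h_1,h_2)\le\sqrt{\sigma^*/\nu}$ at all times. Thus $h_2\to\max(\theta-\sigma,0)$ uniformly. It remains to let $K\to\infty$ slowly enough.
\end{proof}

Next, we study the slow part of the responder. Let $\Phi\in\mathcal R_{n,d}$ and $b>0$, and put $\beta=b/(2^k-1)$ in \eqref{eq:xi}. For now, assume that all monomials of degree at most $d$ have positive coefficients in the numerators and denominators of $\Phi$. Then $\Phi$ is bounded. For a measurable $g:[0,T]\to[0,1]$, consider
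\begin{equation}\label{eq:slow}
\begin{aligned}
\dot z_{ij}&=\gamma\bigl(b_j-\beta z_{ij}-z_{ij}\,\xi_{j-1}(z_i,gq_i)\bigr),\qquad 1\le i\le n,\ 1\le j\le k,\\
\dot p&=\delta^{-1}g\,\Phi\bigl(\xi_k(z,gq)\bigr)-\rho p,\\
\dot q&=T^{-1}e^{\rho T}p-\rho q .
\end{aligned}
\end{equation}
Here $z_i=(z_{i1},\dots,z_{ik})$, and $\xi_k(z,gq)$ is the vector with entries $\xi_k(z_i,gq_i)$. Positive solutions exist and remain positive on $[0,T]$. Below, convergence of maps means $C^1$ convergence on compact subsets of the positive orthant. This convergence is metrizable, so an iterated limit is also the limit of a single sequence.

\begin{lemma}\label{lm:kick}
Let $g$ be the indicator function of $[T-\delta,T]$. Let first $\delta\to0$, and then $\gamma,\rho\to\infty$. Then the time-$T$ map of \eqref{eq:slow} converges to
\[
(z,p,q)\mapsto\bigl(\one,\ \Phi(p+b\one),\ p\bigr).
\]
\end{lemma}
\begin{proof}
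As $\delta\to0$, the flow over $[0,T-\delta]$ converges to
\[
(z,p,q)\mapsto\bigl(\psi_{\gamma T}(z),\ e^{-\rho T}p,\ p+e^{-\rho T}q\bigr),
\]
where $\psi$ is the flow of $\dot z_{ij}=b_j-(\beta+\xi_{j-1}(z_i,0))z_{ij}$. On $[T-\delta,T]$, rescale time by $\delta$. The resulting system is regular at $\delta=0$, so the flow over this interval converges to
\[
(z,p,q)\mapsto\bigl(z,\ p+\Phi(\xi_k(z,q)),\ q\bigr).
\]
The system defining $\psi$ is triangular. Its steady state $\one$ is exponentially stable, and by induction on $j$ it attracts the whole orthant. Hence $\psi_{\gamma T}$ converges to the constant map $\one$ as $\gamma\to\infty$. Compose the two maps, let $\rho\to\infty$, and use $\xi_k(\one,p)=p+b\one$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:maps}.}
Part (I) is in Lemma \ref{lm:stable}. For (II), first assume that
\[
\Phi_i(o)=\frac{\sum_\alpha c^+_{i\alpha}o^\alpha}{\sum_\alpha c^-_{i\alpha}o^\alpha}
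\]
with all $c^\pm_{i\alpha}>0$. In Lemma \ref{lm:open}, give the switches \eqref{eq:responder} the following equations, where $m_0=1$:
\begin{align*}
\tfrac{d}{dt}j_i&=\Lambda(1-o_ij_i),& \dot m_\alpha&=\Lambda\bigl(m_{\alpha-e_{i(\alpha)}}-j_{i(\alpha)}m_\alpha\bigr),\\
\dot f_i&=\Lambda\sum_\alpha\bigl(c^+_{i\alpha}-c^-_{i\alpha}f_i\bigr)m_\alpha,& \dot{\mathsf e}_i&=\Lambda\bigl(f_i-(1+Kh_2)\mathsf e_i\bigr),\\
\dot p_i&=\delta^{-1}\mathsf e_i-\rho p_i,& \dot q_i&=T^{-1}e^{\rho T}p_i-\rho q_i,\\
\dot w_i&=\Lambda\bigl(q_i-(1+Kh_2)w_i\bigr).
\end{align*}
Here $\mathsf e_i$ corresponds to $E_i$. For the stages, use \eqref{eq:open} with $\nu=\Lambda$ and $\ell=\beta$. Let $h_2(t)$, $K$ and $g$ be as in Lemma \ref{lm:gate}.

As $\Lambda\to\infty$, all variables other than $z,p,q$ are fast. Order them as follows: first $w$, then the variables $s,x$ along each wire, then $j,m,f,\mathsf e$. In this order, the fast system is triangular. Each equation is linear in its own variable, with a positive source and a positive decay rate that depend only on earlier variables. So it has an exponentially stable equilibrium that attracts the positive orthant. At this equilibrium,
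\[
w=gq,\qquad o=\xi_k(z,gq),\qquad m_\alpha=o^\alpha,\qquad f=\Phi(o),\qquad \mathsf e=g\,\Phi(o).
\]
Denote the equilibrium by $y^*(z,q,g)$. It is smooth and positive, and the reduced system is \eqref{eq:slow}.

We now take four limits in turn.
\begin{enumerate}[(i)]
\item Let the totals of the comparator and of the responder tend to infinity. For large totals, the periodic solution of Lemma \ref{lm:gate} persists. Together with $\Gamma$, it gives a periodic orbit of the driver, which is stable because its monodromy matrix is block triangular. By Lemma \ref{lm:open}, the period maps converge to the time-$T$ map of the system above.
\item Let $\Lambda\to\infty$. By Lemma \ref{lm:fast} (I), the slow components of this map converge to the time-$T$ map of \eqref{eq:slow}. The fast components converge to $y^*(z(T),q(T),g(T))$.
\item Pass to the limit in Lemma \ref{lm:gate}. Then $g(T)\to1$, and $g$ converges to the indicator function in $L^1$. By Gronwall's inequality, applied to \eqref{eq:slow} and its variational equation, the time-$T$ maps converge.
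\item Pass to the limits in Lemma \ref{lm:kick}.
\end{enumerate}
The result is \eqref{eq:limit}, with $\Theta(p)=(\one,\,p,\,y^*(\one,p,1))$. If some of the $c^\pm_{i\alpha}$ are zero, replace them by a positive number and let it tend to zero in a final limit. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor}.}
(I) Let $\Psi$ be the given map. Using a cutoff function, we may assume that $\Psi=\one$ outside a compact subset of $\R^n_{>0}$. Put $o_i=p_i+1$ and $t_i=o_i/(1+o_i)$. Then $\Psi$ extends to a positive $C^1$ function of $t\in[0,1]^n$, and its Bernstein polynomials converge to it in $C^1$. Since $t_i^j(1-t_i)^{l-j}=o_i^j/(1+o_i)^l$, each of these polynomials belongs to some $\mathcal R_{n,d}$ as a function of $o$.

(II) In the coordinate $v=\log p$, the map $\phi_a(p)=2e^ap^3/(1+p^6)$ becomes
\[
f_a(v)=a-\log\cosh3v,\qquad\text{and}\qquad a-3|v|\le f_a(v)\le a-3|v|+\log2 .
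\]
We use the usual argument for unimodal families. If $a\ge1$ and $|v|\ge a$, then $f_a(v)\le-a$. So $f_a^l(0)<0$ for all $a\ge1$ and $l\ge2$. On the other hand, $f_a^2(0)>0$ for small $a>0$. Hence $a\mapsto f^2_a(0)$ has a largest zero $a_2\in(0,1)$. Inductively, $f^{l+1}_{a_l}(0)=a_l>0$, so $a\mapsto f_a^{l+1}(0)$ has a largest zero $a_{l+1}\in(a_l,1)$. As the $a_l$ are positive and strictly increasing, the critical point $0$ has least period $l$ for $a=a_l$.

For this $a$, the map $\Phi(p_1,p_2)=(\phi_a(p_1),\phi_a(p_2))$ lies in $\mathcal R_{2,6}$. It has $l$ distinct orbits of period $l$ whose multipliers are all zero. These orbits persist as attracting orbits of \eqref{eq:limit} for small $b$, and then of the period maps in Theorem \ref{thm:maps}. They give $l$ distinct periodic orbits of $G_{2,6}$. These are stable, since their monodromy matrices are block triangular.

(III) Take $\Phi=(\phi_{12}(p_1),1)$ and $I_\pm=\pm[1,7]$. We have $f_{12}(\pm1)>8$, $f_{12}(\pm7)<-8$ and $|f_{12}'|>2$ on $I_\pm$. For small $b$, the same holds for $f(v)=\log\phi_{12}(e^v+b)$. So $f$ has inverse branches $f_\pm^{-1}:[-8,8]\to I_\pm$ with Lipschitz constant $1/2$.

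Let $v=\log p_1$, and let $y$ denote all the other coordinates. By Theorem \ref{thm:maps}, there are period maps of the form
\[
(v,y)\mapsto\bigl(f(v)+\epsilon_1(v,y),\ \tilde\Theta(v)+\epsilon_2(v,y)\bigr),
\]
with $\epsilon_1,\epsilon_2$ arbitrarily $C^1$-small on $[-7,7]\times\mathcal B$. Here $\tilde\Theta$ is a fixed smooth map, and $\mathcal B$ is a compact box in the positive orthant whose interior contains $\tilde\Theta([-7,7])$. For $\omega\in\{+,-\}^{\mathbb Z}$, a sequence $(v_j,y_j)\in I_{\omega_j}\times\mathcal B$ is an orbit if and only if
\[
v_j=f_{\omega_j}^{-1}\bigl(v_{j+1}-\epsilon_1(v_j,y_j)\bigr),\qquad y_j=\tilde\Theta(v_{j-1})+\epsilon_2(v_{j-1},y_{j-1})\qquad(j\in\mathbb Z).
\]
Let $C\ge1$ be a Lipschitz constant of $\tilde\Theta$ on $[-7,7]$. For small $\epsilon_1,\epsilon_2$, the right sides define a contraction with constant $3/4$ in the norm $\sup_j\max(|v_j|,|y_j|/(2C))$. So there is exactly one such orbit for each $\omega$.

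The equations couple only neighboring indices. Hence, if two symbol sequences agree for $|j|\le l$, then their points $(v_0,y_0)$ differ by $O((3/4)^l)$. Thus $\omega\mapsto(v_0,y_0)$ is continuous. It is injective because the period map is injective and $I_+\cap I_-=\emptyset$. It is the required conjugacy. \qed

\section{Supporting information}\label{sec:app}
\subsection{S1 Appendix: fast variables}
We use the theorems of Tikhonov \cite{Tikhonov} and Fenichel \cite{Fenichel} in the following form.

\begin{lemma}\label{lm:fast}
Consider the system
\[
\dot u=F(t,u,y,\eta),\qquad \eta\dot y=G(t,u,y,\eta),
\]
where $F$ and $G$ are smooth in $t$ and polynomial in $(u,y,\eta)$. Suppose that, for every $t$ and every positive $u$, the fast system $dy/d\tau=G(t,u,y,0)$ has a positive, exponentially stable equilibrium $y^*(t,u)$ that attracts all positive $y$. Call $\dot u=F(t,u,y^*(t,u),0)$ the reduced system.
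\begin{enumerate}[(I)]
\item Suppose that the positive solutions of the reduced system exist and remain positive on $[0,T]$, and let $\Pi$ be its time-$T$ map. As $\eta\to0^+$, the time-$T$ map of the full system converges to $(u,y)\mapsto(\Pi(u),y^*(T,\Pi(u)))$ in $C^1$ on compact subsets of the positive orthant.
\item If the system is autonomous and the reduced system has a stable periodic orbit, then so does the full system for all small $\eta>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (I), locally uniform convergence is Tikhonov's theorem. Its hypotheses along a given solution are open conditions, so they also hold for complex initial values near a given real one. The time-$T$ maps are holomorphic in the initial value, so their derivatives converge by Cauchy's estimates.

For (II), Fenichel's theorem gives an exponentially attracting, locally invariant manifold over a neighborhood of the orbit. The vector field on this manifold converges in $C^1$ to the reduced one, so the stable periodic orbit persists.
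\end{proof}

\end{document}
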